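\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\rad{\mathrm{rad}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Coker{\mathrm{Coker}}
\def\Db{\mathcal{D}^b}
\def\SS{\mathcal{S}}
\def\ol{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf Singular equivalences with level via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Qin's theorem that a singular equivalence induced by
a complex of bimodules with perfect dual yields a singular equivalence of
Morita type with level. The required isomorphisms are read off from minimal
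resolutions by Nakayama's lemma. A second argument shows that the hypothesis on
the dual can be omitted.
\end{abstract}

\section{\large Introduction}

\indent\indent We work over a field $k$. Algebras, modules and bimodules are
finite dimensional, and modules are left modules unless we say otherwise. The
{\it singularity category} $D_{sg}(A)$ of an algebra $A$ is its bounded derived
category modulo perfect complexes \cite{Buch86}. Wang \cite{Wang15} singled out
the {\it singular equivalences of Morita type with level}, which come from two
bimodules that are inverse to each other up to syzygy. They preserve much more
than an abstract equivalence is known to preserve, so one would like to
recognize them from the functor alone. The purpose of this paper is to give a
simpler proof of the following criterion, due to Qin \cite[Theorem I]{Qin21}.

\medskip

{\bf Theorem I.} (Theorem~\ref{thm-main}) {\it Let $A$ and $B$ be algebras whose
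semisimple quotients are separable over $k$, and let $X$ be a complex of
$A$-$B$-bimodules, perfect on each side, such that
$X\otimes_B^L-:D_{sg}(B)\rightarrow D_{sg}(A)$ is an equivalence. If
$\RHom_A(X,A)$ is perfect over $B$, then some pair of bimodules
$({}_AM_B,{}_BN_A)$ defines a singular equivalence of Morita type with level.}

\medskip

The prototype is Rickard's theorem on self-injective algebras
\cite[Theorem 3.2]{Ric98}. Dalezios \cite{Dal20} treated Gorenstein algebras,
and Chen-Liu-Wang \cite[Section 4]{CLW20} treated the case where $X$ is a single
bimodule, projective on each side. For general $X$, the proof in \cite{Qin21}
starts from the adjunction between $X$ and its dual and then has three stages.
A perfectness test over the enveloping algebras shows that the unit and counit
are invertible in $D_{sg}(B^e)$ and $D_{sg}(A^e)$
\cite[Lemma 3.5 and Theorem 3.6]{Dal20}; see \cite{HQW26} for a recent
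development of this test. The theory of syzygy complexes
\cite[Propositions 3.5 and 3.8]{Wei17} converts this into stable isomorphisms.
Finally, both complexes are truncated and the tensor product of the truncations
is analysed.

We keep the adjunction and the truncation of $X$, and replace the rest by one
observation (Lemma~\ref{lem-nak}). Modulo the radical, a minimal bimodule
resolution has zero differential. So the one-sided hypothesis already says that
the unit and counit, lifted to minimal resolutions, are bijective in all large
degrees. The same observation lets us exchange $X$ for a bimodule. Thus the
proof needs no singularity category of bimodules, no perfectness test, no result
on syzygies in triangles and no truncation of the dual. It uses only the
textbook facts recalled in section 2.

The hypothesis on the dual is not automatic (Example~\ref{exam}), and it is what
provides the inverse of $X$ in all of these proofs. We show that an inverse
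exists without it.

\medskip

{\bf Theorem II.} (Theorem~\ref{thm-nodual}) {\it Theorem I remains true with no
assumption on $\RHom_A(X,A)$.}

\medskip

As an application, we obtain the following statement, proved in \cite{CLW20}
under additional conditions which cover the Gorenstein case.

\medskip

{\bf Corollary I.} (Corollary~\ref{cor-monomial}) {\it Every quadratic monomial
algebra is singularly equivalent of Morita type with level to an algebra with
radical square zero.}

\medskip

Section 2 fixes notation, and section 3 contains the proof of Theorem I.
Theorem II takes more work and is proved in section 4, together with
Corollary I. Nothing in section 4 is needed for Theorem I.

\section{\large Definitions and conventions}

\indent\indent For an algebra $R$ we put $\ol R=R/\rad(R)$ and
$R^e=R\otimes_kR^{op}$. We regard $R$-$C$-bimodules as modules over
$R\otimes_kC^{op}$. A bimodule is {\it right projective} if it is projective as
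a right module, and {\it biprojective} if it is projective on each side. A
complex of bimodules is {\it biperfect} if it is perfect on each side. We write
$\simeq$ for isomorphism in the stable category modulo projectives.

If $\ol C$ is separable over $k$, then $\ol R\otimes_k\ol C^{op}$ is semisimple.
Being a quotient of $R\otimes_kC^{op}$ by a nilpotent ideal, it is the quotient
by the radical. Hence every $R$-$C$-bimodule $V$ satisfies
\begin{equation}\label{top}
V/\rad(V)=\ol R\otimes_RV\otimes_C\ol C.
\end{equation}

Differentials have degree $-1$, and $\Db(R)$ is the derived category of
complexes with finite dimensional total homology. A morphism of $\Db(R)$ is
invertible in $D_{sg}(R)$ exactly when its cone is perfect. Every $U\in\Db(R)$
has a {\it minimal resolution}, that is, a projective resolution $P$ with
$P_i=0$ for $i\ll0$ and $d(P)\subseteq\rad(P)$. Any other projective resolution
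is the direct sum of $P$ and a contractible complex, and $U$ is perfect if and
only if $P$ is bounded. We put
$$\Omega^n(U)=\Coker(P_{n+1}\rightarrow P_n).$$
For a module and $n\geq0$ this is the usual syzygy. Using another resolution
only adds a projective summand. Syzygies of bimodules are always taken as
bimodules; in particular, $\Omega^n(A)$ means $\Omega^n_{A^e}(A)$.

\begin{definition}{\rm (\cite{Wang15}) A pair of biprojective bimodules
$({}_AM_B,{}_BN_A)$ defines a {\it singular equivalence of Morita type with
level} $n\geq0$ if $M\otimes_BN\simeq\Omega^n(A)$ and
$N\otimes_AM\simeq\Omega^n(B)$ as bimodules.}
\end{definition}

We will use two immediate consequences of the definition of $\Omega^n$.

\medskip

(S1) {\it If $U$ is biperfect, then $\Omega^n(U)$ is biprojective for $n\gg0$.}
Indeed, a projective bimodule resolution is also a projective resolution on
either side, and the one-sided minimal resolutions are bounded.

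\medskip

(S2) {\it If ${}_AM_B$ is biprojective, then
$\Omega^n(M\otimes_BY)\simeq M\otimes_B\Omega^n(Y)$ and
$\Omega^n(Y\otimes_AM)\simeq\Omega^n(Y)\otimes_AM$.} Indeed, $M\otimes_B-$ and
$-\otimes_AM$ are exact and preserve projective (bi)modules, so they preserve
projective resolutions and cokernels.

\section{\large Singular equivalences induced by complexes}

\indent\indent In this section we prove Theorem I. The next lemma rests on the
same reduction modulo the radical as Happel's description of the minimal
bimodule resolution of an algebra \cite[1.5]{Hap89}. A stable version for
bimodules in degree zero is used in \cite[Section 4]{CLW20}.

\begin{lemma}\label{lem-nak}
Let $\ol A$ be separable, and let $f:U\rightarrow V$ be a chain map between
bounded complexes of right projective $A$-$A$-bimodules. If $f\otimes_A\ol A$ is
invertible in $D_{sg}(A)$, then $\Omega^n(U)\cong\Omega^n(V)$ for $n\gg0$.
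\end{lemma}

\begin{proof}
Lift $f$ to a chain map $g:P\rightarrow Q$ between minimal bimodule resolutions.
All terms are right projective, so $g\otimes_A\ol A$ is isomorphic to
$f\otimes_A\ol A$ in $\Db(A)$. Its cone is therefore a projective resolution of
a perfect complex, and so is homotopy equivalent to a bounded complex. The same
is then true of the cone of $\ol g=\ol A\otimes_Ag\otimes_A\ol A$, whence
$H_n(\ol g)$ is bijective for $n\gg0$.

By (\ref{top}), $\ol g$ is the induced map $P/\rad(P)\rightarrow Q/\rad(Q)$, and
these two complexes have zero differential. Thus $\ol g_n=H_n(\ol g)$. As $P_n$
and $Q_n$ are projective, Nakayama's lemma shows that $g_n$ is an isomorphism
for $n\gg0$. Now take cokernels.
\end{proof}

\begin{theorem}{\rm (\cite[Theorem 3.1]{Qin21})}\label{thm-main}
Let $\ol A$ and $\ol B$ be separable, and let $X$ be a biperfect complex of
$A$-$B$-bimodules such that $X\otimes_B^L-:D_{sg}(B)\rightarrow D_{sg}(A)$ is an
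equivalence. If $\RHom_A(X,A)$ is perfect over $B$, then some pair
$({}_AM_B,{}_BN_A)$ defines a singular equivalence of Morita type with level.
\end{theorem}

\begin{proof}
Cut off the minimal resolution of $X$ at a high syzygy $M$, and shift $M$ into
degree zero. This does not affect the hypotheses, so by (S1) we may assume that
$$X=(0\rightarrow M\rightarrow P_{-1}\rightarrow\cdots\rightarrow
P_{-m}\rightarrow0),$$
with $M$ biprojective and each $P_i$ a projective bimodule. Let
$\pi:X\rightarrow M$ be the projection. For a bounded complex $W$ of
$B$-modules, the kernel of $\pi\otimes_BW$ is a bounded complex of projective
$A$-modules, because $(A\otimes_kB)\otimes_BW=A\otimes_kW$. Hence
\begin{equation}\label{pi}
\pi\otimes_BW\ \mbox{ is invertible in }\ D_{sg}(A).
\end{equation}

Put $Y=\Hom_A(X,A)$. This bounded complex has right projective terms and
represents $\RHom_A(X,A)$, so it is biperfect. Consider the chain maps
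\begin{equation}\label{four}
\begin{array}{c}
A\xleftarrow{\ \epsilon\ }X\otimes_BY\xrightarrow{\ \pi\otimes Y\ }M\otimes_BY,
\\[1ex]
B\xrightarrow{\ \eta\ }Y\otimes_AX\xrightarrow{\ Y\otimes\pi\ }Y\otimes_AM,
\end{array}
\end{equation}
where $\epsilon$ is evaluation and $\eta:B\rightarrow\Hom_A(X,X)=Y\otimes_AX$ is
the right action of $B$. All six complexes have right projective terms. We check
that Lemma~\ref{lem-nak} applies to each of the four maps.

The functors $F=X\otimes_B-$ and $G=\Hom_A(X,-)=Y\otimes_A-$ on bounded
complexes are adjoint, with unit $\eta\otimes_B-$ and counit
$\epsilon\otimes_A-$. They preserve quasi-isomorphisms, and they preserve
perfect complexes since $F(B)=X$ and $G(A)=Y$ are perfect. So they pass to the
singularity categories, along with the unit, the counit and the triangle
identities. There $F$ is an equivalence, so $\eta\otimes_B\ol B$ and
$\epsilon\otimes_A\ol A$ are invertible. The other two maps give
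$\pi\otimes_BG(\ol A)$ and $G(\pi\otimes_B\ol B)$, which are invertible by
(\ref{pi}).

Take $n\gg0$ and put $N=\Omega^n(Y)$, which is biprojective by (S1). By (S2) and
Lemma~\ref{lem-nak} applied to (\ref{four}),
$$M\otimes_BN\simeq\Omega^n(M\otimes_BY)\cong\Omega^n(A),\qquad
N\otimes_AM\simeq\Omega^n(Y\otimes_AM)\cong\Omega^n(B).$$
Thus $(M,N)$ defines a singular equivalence of Morita type with level $n$.
\end{proof}

\section{\large Singular equivalences without perfect duals}

\indent\indent In this section we prove Theorem II. The dual of $X$ need no
longer act on singularity categories. Instead, we find the inverse of $X$ as a
preimage of the bimodule $A$, using induction on the length of bimodules. We
write $\Hom^*(U,V)=\bigoplus_{i\in\mathbb{Z}}\Hom(U[-i],V)$ for graded morphisms
in the relevant bounded derived category, and $\Hom^*_{sg}(U,V)$ for those in
the singularity category.

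The first lemma is a variant of the description of singularity categories in
\cite{Buch86,KV87}.

\begin{lemma}\label{lem-sg}
Let $R$ be an algebra.

{\rm (1)} If $U\cong V$ in $D_{sg}(R)$, then $\Omega^n(U)\cong\Omega^n(V)$ for
$n\gg0$.

{\rm (2)} Let $V^0\rightarrow V^1\rightarrow\cdots$ be morphisms in $\Db(R)$
with perfect cones, such that $H_i(V^n)=0$ for $i\neq n$. Then the canonical map
$\varinjlim\Hom^*(U,V^n)\rightarrow\Hom^*_{sg}(U,V^0)$ is bijective for every
$U\in\Db(R)$.
\end{lemma}

\begin{proof}
(1) An isomorphism in $D_{sg}(R)$ is a fraction of two morphisms with perfect
cones. Lift either of them to a map $g$ of minimal resolutions. As in
Lemma~\ref{lem-nak}, the map $\ol R\otimes_Rg_n$, and hence $g_n$, is bijective
for $n\gg0$.

(2) The functor $H=\varinjlim\Hom(-,V^n)$ is cohomological, and it vanishes on
perfect complexes for degree reasons. A morphism $U\rightarrow V^n$ which is
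zero in $D_{sg}(R)$ factors through a perfect complex, so it is zero in $H(U)$.
This gives injectivity. A morphism $U\rightarrow V^0$ in $D_{sg}(R)$ has the
form $gs^{-1}$, where $s:U'\rightarrow U$ has a perfect cone. Since $H(s)$ is
bijective, $g=hs$ in $H(U')$ for some $h\in H(U)$, and $h$ is sent to $gs^{-1}$.
Apply this to all shifts of $U$.
\end{proof}

Let $C$ be an algebra with $\ol C$ separable. For a module or complex $W$ over
$R$, put $W^+=\Hom_k(\ol C,W)=W\otimes_k\Hom_k(\ol C,k)$, with its natural
$R$-$C$-bimodule structure. Since $\Hom_k(\ol C,k)\cong\ol C$ as right modules,
$\ol R^+$ is isomorphic to the semisimple quotient of $R\otimes_kC^{op}$. So
{\it every simple $R$-$C$-bimodule is a direct summand of $\ol R^+$}. For a right
projective $R$-$C$-bimodule $U$, put $\ol U=U\otimes_C\ol C=U\otimes^L_C\ol C$.
The tensor-Hom adjunction gives
\begin{equation}\label{adj}
\Hom^*(\ol U,W)\cong\Hom^*(U,W^+),\qquad g\mapsto g^+\circ u,
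\end{equation}
where $u:U\rightarrow\ol U^+$ sends $x$ to $(c\mapsto x\otimes c)$. The
formation of $\ol U$, $W^+$ and $u$ commutes with tensoring on the left. Hence
(\ref{adj}) is compatible with $M\otimes_R-$ for any biprojective bimodule $M$.

Let $\SS(R,C)$ be the kernel of the restriction functor
$D_{sg}(R\otimes_kC^{op})\rightarrow D_{sg}(C^{op})$. It is a thick subcategory.
For an object $U$ of it and $n\gg0$, we have $U\cong\Omega^n(U)[n]$, and
$\Omega^n(U)$ is right projective as in (S1). So, up to isomorphism, the objects
of $\SS(R,C)$ are the shifts of right projective bimodules.

In the next proof, morphisms are computed with a truncated bimodule resolution,
as in the singular Yoneda category of Chen and Wang \cite{CW24}.

\begin{proposition}\label{prop-ff}
Let ${}_AM_B$ be a biprojective bimodule such that
$F=M\otimes_B-:D_{sg}(B)\rightarrow D_{sg}(A)$ is fully faithful. If $\ol C$ is
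separable, then $F:\SS(B,C)\rightarrow\SS(A,C)$ is fully faithful, and its
essential image is a thick subcategory.
\end{proposition}

\begin{proof}
Let $P$ be a projective bimodule resolution of $B$, and let $P_{\geq n}$ be its
quotient by the terms of degree less than $n$. For a $B$-module or
$B$-$C$-bimodule $V$, put $V^n=P_{\geq n}\otimes_BV$. This is exact in $V$, its
homology lies in degree $n$, and $V^0$ is a resolution of $V$. The surjection
$V^n\rightarrow V^{n+1}$ has kernel $(P_n\otimes_BV)[n]$. Here $P_n\otimes_BV$
is a projective module if $V$ is a module, and a projective bimodule if $V$ is a
right projective bimodule. In these two cases Lemma~\ref{lem-sg}(2) applies to
both $(V^n)$ and $(FV^n)$.

Fix a right projective $B$-$C$-bimodule $U$. For an arbitrary $B$-$C$-bimodule
$V$, the functor $F$ induces
$$\phi_V:\varinjlim\Hom^*(U,V^n)\longrightarrow\varinjlim\Hom^*(FU,FV^n).$$
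For $V=\ol B^+$, formula (\ref{adj}) and Lemma~\ref{lem-sg}(2) identify $\phi_V$
with
$$F:\Hom^*_{sg}(\ol U,\ol B)\longrightarrow\Hom^*_{sg}(F\ol U,F\ol B),$$
which is bijective by hypothesis. So $\phi_V$ is bijective for simple $V$. A
short exact sequence in the variable $V$ gives long exact sequences on both
sides, compatible with $\phi$. By the five lemma and induction on length,
$\phi_V$ is bijective for all $V$. For right projective $V$,
Lemma~\ref{lem-sg}(2) identifies $\phi_V$ with
$F:\Hom^*_{sg}(U,V)\rightarrow\Hom^*_{sg}(FU,FV)$. This proves full
faithfulness.

The essential image is therefore a triangulated subcategory. Idempotents split
in the singularity category of any finite dimensional algebra
\cite[Corollary 2.4]{Chen11}, hence in $\SS(B,C)$. So the image is also closed
under direct summands.
\end{proof}

To reach the bimodule $A$ we use the Adams tower of the counit, a standard
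device; compare \cite{Chr98}.

\begin{theorem}\label{thm-nodual}
Let $\ol A$ and $\ol B$ be separable, and let $X$ be a biperfect complex of
$A$-$B$-bimodules such that $X\otimes_B^L-:D_{sg}(B)\rightarrow D_{sg}(A)$ is an
equivalence. Then some pair $({}_AM_B,{}_BN_A)$ defines a singular equivalence
of Morita type with level.
\end{theorem}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{thm-main} does not involve the
dual. By (\ref{pi}), it gives a biprojective bimodule $M$ such that
$F=M\otimes_B-$ is a singular equivalence. Adding $A\otimes_kB$ to $M$, we may
assume that ${}_AA$ is a direct summand of $F(B)$. Let $\mathcal{I}$ be the
essential image of $F:\SS(B,A)\rightarrow\SS(A,A)$, which is thick by
Proposition~\ref{prop-ff}. We claim that $A\in\mathcal{I}$.

Choose $W$ with $FW\cong\ol A$ in $D_{sg}(A)$, and let $U$ be the bimodule
$\Omega^r(A)$ for some $r\gg0$. Tensoring a bimodule resolution of $A$ with
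$\ol A$ gives a projective resolution of the left module $\ol A$. So
Lemma~\ref{lem-sg}(1) and (S2) give
$$\ol U\simeq\Omega^r({}_A\ol A)\simeq F\Omega^r(W).$$
As $A$ is a summand of $F(B)$, it follows that $\ol U$ is a direct summand of
$FL$ for some $B$-module $L$.

Put $M^*=\Hom_A(M,A)$. The exact functor $G=M^*\otimes_A-$ is right adjoint to
$F$ on bounded derived categories. Let $E$ be the mapping cone of the evaluation
$M\otimes_BM^*\rightarrow A$; its two terms are right projective. For a bounded
complex $Z$ of $A$-modules or $A$-$A$-bimodules, the counit lies in a triangle
\begin{equation}\label{tri}
FGZ\longrightarrow Z\longrightarrow E\otimes_AZ\longrightarrow FGZ[1].
\end{equation}
Iterating the middle map gives a tower of chain maps
$Z\rightarrow E^1Z\rightarrow E^2Z\rightarrow\cdots$, where
$E^jZ=E\otimes_A\cdots\otimes_AE\otimes_AZ$ has $j$ factors $E$. In $\Db(A)$,
every morphism from a shift of $FL$ to $Z$ factors through the counit. So
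$\Hom^*(FL,-)$, and hence $\Hom^*(\ol U,-)$, sends every map of such a tower to
zero. By (\ref{adj}), the functor
$$V\longmapsto\varinjlim_j\Hom^*(U,E^jV)$$
on $A$-$A$-bimodules vanishes on $\ol A^+$, and thus on simple bimodules. It is
half exact, so it vanishes on all bimodules. Taking $V=U$, we see that
$U\rightarrow E^jU$ is zero in $\Db(A^e)$ for some $j$. Hence $U[1]$ is a direct
summand of its cone. By (\ref{tri}) and the octahedral axiom, this cone is an
iterated extension of the objects $F(GE^iU)[1]$ with $0\leq i<j$. These lie in
$\mathcal{I}$, since $GE^iU$ is a bounded complex of right projective bimodules.
Therefore $A\cong U[r]$ lies in $\mathcal{I}$, as claimed.

Now choose $Y\in\SS(B,A)$ with $M\otimes_BY\cong A$ in $D_{sg}(A^e)$. Forgetting
the right action gives $F({}_BY)\cong0$ in $D_{sg}(A)$. So ${}_BY$ is perfect,
that is, $Y$ is biperfect. Applying $-\otimes_AM$ instead gives
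$F(Y\otimes_AM)\cong M=F(B)$ in $\SS(A,B)$. By Proposition~\ref{prop-ff} with
$C=B$, we get $Y\otimes_AM\cong B$ in $D_{sg}(B^e)$. For $n\gg0$ the bimodule
$N=\Omega^n(Y)$ is biprojective by (S1), and (S2) together with
Lemma~\ref{lem-sg}(1) gives $M\otimes_BN\simeq\Omega^n(A)$ and
$N\otimes_AM\simeq\Omega^n(B)$.
\end{proof}

\begin{corollary}{\rm (Compare \cite[Sections 6 and 7]{CLW20})}
\label{cor-monomial}
Let $A$ be a quadratic monomial algebra, and let $B$ be the algebra with radical
square zero associated to it in \cite{Chen18}. Then $A$ and $B$ are singularly
equivalent of Morita type with level.
\end{corollary}

\begin{proof}
Both $\ol A$ and $\ol B$ are products of copies of $k$, so they are separable.
By \cite[Section 6]{CLW20}, there is a biprojective bimodule ${}_AM_B$ such that
$M\otimes_B-:D_{sg}(B)\rightarrow D_{sg}(A)$ is an equivalence. Apply
Theorem~\ref{thm-nodual} with $X=M$.
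\end{proof}

We close by showing that Theorem II applies to more complexes than Theorem I,
and that separability cannot be dropped from either.

\begin{example}\label{exam}{\rm
(1) Let $A=B=k[x,y]/(x,y)^2$ and $X=A\oplus(A\otimes_kA)$. Then $X$ induces the
identity of $D_{sg}(A)$. But the left module $\Hom_A(X,A)$ has the direct
summand $\Hom_k(A,k)$, whose projective dimension is infinite because $A$ is
local and not self-injective.

(2) (Compare \cite[Section 2.3]{HQW26}.) Let $A\neq k$ be a finite purely
inseparable field extension of $B=k$, and let $X=A$. Both singularity categories
vanish, so every hypothesis except separability holds. Any bimodule
$M\otimes_kN$ is free over $A^e$. However, no $\Omega^n(A)$ is projective, since
$A^e$ is local and is not a field. So there is no singular equivalence of Morita
type with level between $A$ and $B$.}
\end{example}

\begin{thebibliography}{99}
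\footnotesize

\bibitem{Buch86} R.-O. Buchweitz, Maximal Cohen-Macaulay modules and Tate
cohomology, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{Chen11} X.-W. Chen, The singularity category of an algebra with radical
square zero, Doc. Math. 16 (2011), 921--936.

\bibitem{Chen18} X.-W. Chen, The singularity category of a quadratic monomial
algebra, Q. J. Math. 69 (2018), 1015--1033.

\bibitem{CLW20} X.-W. Chen, J. Liu and R. Wang, Singular equivalences induced by
bimodules and quadratic monomial algebras, arXiv:2009.09356.

\bibitem{CW24} X.-W. Chen and Z. Wang, The dg Leavitt algebra, singular Yoneda
category and singularity category, Adv. Math. 440 (2024).

\bibitem{Chr98} J. D. Christensen, Ideals in triangulated categories: phantoms,
ghosts and skeleta, Adv. Math. 136 (1998), 284--339.

\bibitem{Dal20} G. Dalezios, On singular equivalences of Morita type with level
and Gorenstein algebras, arXiv:2001.05749.

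\bibitem{HQW26} Y. Han, Y. Qin and X. Wang, Singular equivalences of $n$-adjoint
type and standard eventually homological isomorphisms, arXiv:2609.03365.

\bibitem{Hap89} D. Happel, Hochschild cohomology of finite-dimensional algebras,
Lecture Notes in Math. 1404, Springer, 1989, 108--126.

\bibitem{KV87} B. Keller and D. Vossieck, Sous les cat\'egories d\'eriv\'ees,
C. R. Acad. Sci. Paris 305 (1987), 225--228.

\bibitem{Qin21} Y. Qin, Reduction techniques of singular equivalences,
arXiv:2103.10393.

\bibitem{Ric98} J. Rickard, Some recent advances in modular representation
theory, CMS Conf. Proc. 23, Amer. Math. Soc., 1998, 157--178.

\bibitem{Wang15} Z. Wang, Singular equivalence of Morita type with level,
J. Algebra 439 (2015), 245--269.

\bibitem{Wei17} J. Wei, Derived invariance by syzygy complexes, Math. Proc.
Cambridge Philos. Soc. 164 (2018), 325--343.

\end{thebibliography}

\end{document}
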